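\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}\newcommand{\CS}{\mathcal S}\newcommand{\CG}{\mathcal G}
\newcommand{\CJ}{\mathcal J}\newcommand{\CN}{\mathcal N}\newcommand{\CA}{\mathcal A}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

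\title{Bounded random waves with continuous spectrum\\
A construction via theta functions on compact quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary linear wave whose energy is spread continuously over frequencies and directions is usually modelled as Gaussian, and then has arbitrarily high crests. We ask whether such crests are forced by the wave equation, the continuity of the spectrum and mixing. In three space dimensions they are not. For any Schwartz amplitude we construct a stationary random solution which has the corresponding Gaussian covariance, is mixing of all orders, and is bounded on all of spacetime by a deterministic constant. A similar result holds for the Schr\"odinger equation in every even dimension. The bounds hold at all scales and in all Lorentz frames at once. As an application we obtain a mixing white noise on $\R^3$ whose mass in every ball is at most a constant times the square root of the volume.
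\end{abstract}

\section{Introduction}

\subsection{Stationary random waves}

Let $\R^{1+d}$ act on a probability space $(\Omega,\PP)$ by measure preserving maps $T_{t,x}$, and let $F\in L^2(\Omega)$ be real with mean zero. We call $u(t,x)=F\circ T_{t,x}$ a \emph{stationary random wave} if it almost surely solves $\partial_t^2u=\Delta u$. It has \emph{spectral measure} $\sigma$ if
\begin{equation}\label{eq:cov}
\E\,u(t,x)u(0,0)=\int_{\R^d}\cos 2\pi\big(t|\xi|+x\cdot\xi\big)\de\sigma(\xi).
\end{equation}

When $\sigma$ consists of finitely many atoms, a sum of plane waves with random phases gives a bounded example. When $\sigma$ has a density, every point is reached by a continuum of components travelling in different directions. The standard description, used by Longuet-Higgins \cite{LH} for the sea and by Berry \cite{Berry} for chaotic eigenfunctions, treats these components as independent. The field is then Gaussian, and its maximum over a ball of radius $R$ grows like $\sqrt{\log R}$.

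There are rigorous results in which Gaussianity is forced. Foia\c s and Str\u atil\u a \cite{FS} showed that an ergodic stationary sequence is Gaussian if its spectral measure is continuous and carried by a Kronecker set. Thus thinness of the spectrum can replace independence. For the wave equation, whose spectrum lies on the light cone, Dudnikova, Komech, Ratanov and Suhov \cite{DKRS} proved convergence to a Gaussian state in odd dimensions $d\ge3$, under a mixing condition of Rosenblatt or Ibragimov--Linnik type. A time-invariant state satisfying their hypotheses is therefore Gaussian.

Under weaker assumptions there are non-Gaussian waves, but the natural examples are unbounded too. A Poisson superposition of plane pulses is infinitely divisible, and a non-constant infinitely divisible variable is never bounded. The limits of theta sums studied by Marklof \cite{Marklof} and Cellarosi--Marklof \cite{CM} can be read as stationary solutions of the Schr\"odinger equation on the line, and they have polynomial tails. This leads to the following problem.

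\begin{quote}
\emph{Must a non-zero, mixing, stationary random wave with absolutely continuous spectral measure be unbounded?}
\end{quote}

For $d=1$ there is no dispersion and the answer is trivially negative. We know of no earlier answer for any $d\ge2$, although we also know of no printed statement of the question in exactly this form. We settle it for $d=3$.

\subsection{Uniform upper bounds for waves}

\begin{theorem}\label{thm:wave}
Let $a\in\CS(\R^3)$. There is a smooth stationary random wave $u$ on $\R^{1+3}$ with spectral measure
\[
\de\sigma(\xi)=|a(\xi)|^2\,\frac{\de\xi}{|\xi|}
\]
and the following properties.
\begin{enumerate}
\item The action of $\R^{1+3}$ is mixing of all orders.
\item For every multi-index $\alpha$ there is a deterministic constant $C_{a,\alpha}$ such that every realisation satisfies
\[
\sup_{(t,x)\in\R^{1+3}}|\partial^\alpha u(t,x)|\le C_{a,\alpha}.
\]
\item If $a$ is radial, the law of $u$ is invariant under rotations of $\R^3$.
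\end{enumerate}
\end{theorem}

By the ergodic theorem, almost every realisation has the right-hand side of \eqref{eq:cov} as its autocorrelation over large balls. This is what separates Theorem \ref{thm:wave} from bounded superpositions of plane waves, in which the energy is carried by countably many directions.

Normalised sums of $K$ independent copies of $u$ again satisfy the theorem, with constants $\sqrt K\,C_{a,\alpha}$. By the central limit theorem, the Gaussian wave is therefore a limit, in finite-dimensional distributions, of bounded mixing waves with the same covariance.

The construction also applies to the Schr\"odinger equation.

\begin{theorem}\label{thm:schrodinger}
Let $d$ be even and $a\in\CS(\R^d)$. There is a smooth complex random solution of $i\partial_tu+\Delta u=0$ which has mean zero, is stationary in space and time, is mixing of all orders in time, and has covariance
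\[
\E\,u(t,x)\overline{u(0,0)}=\int_{\R^d}e^{2\pi i(x\cdot\xi-2\pi t|\xi|^2)}|a(\xi)|^2\de\xi .
\]
The solution and each of its derivatives are bounded on $\R^{1+d}$ by deterministic constants.
\end{theorem}

Both results follow from Theorem \ref{thm:general}, which produces a compactly supported white noise invariant under a group of quadratic phases.

The ingredients are classical. The passage from a lattice in phase space to theta functions is due to Weil \cite{Weil}. Theta functions on compact quotients of unitary groups were used by Kazhdan \cite{Kazhdan} and Borel--Wallach \cite[Chapter VIII]{BW} to construct cohomology classes. Massless fields have long been known to occur in the oscillator representation of $\mathrm U(2,2)$, see Mack--Todorov \cite{MT}. On the probabilistic side, the closest precedents are the theta process of \cite{CM} and Kallenberg's use of a random lattice in phase space to build a non-Poisson stationary line process \cite{Kallenberg}. Both live on non-compact spaces of lattices, and the heavy tails in \cite{CM} come from the cusp. Our observation is that the evolution in Theorems \ref{thm:wave} and \ref{thm:schrodinger} fits inside a unitary group, for which the lattice can be chosen so that there is no cusp.

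\subsection{Alternative interpretation: a bounded vacuum field}

The measure $\de\xi/|\xi|$ is the Lorentz invariant measure on the cone, and gives the covariance of the free massless field in its vacuum state. The amplitude $a$ can be removed if we allow distributions. Write
\[
\widetilde f(\eta)=\int f(y)e^{2\pi i y\cdot\eta}\de y .
\]
A \emph{similarity} of $\R^{1+3}$ is a map $g(y)=\lambda Ly+y_0$, where $\lambda>0$ and $L$ is a proper orthochronous Lorentz transformation. We put $f_g=\lambda^{-3}f\circ g^{-1}$.

\begin{theorem}\label{thm:vacuum}
There is a real random tempered distribution $\Phi$ on $\R^{1+3}$ which has mean zero, solves the wave equation, is mixing of all orders under translations, and satisfies
\[
\E\,\Phi(f)^2=\int_{\R^3}\big|\widetilde f(|\xi|,\xi)\big|^2\,\frac{\de\xi}{|\xi|}
\]
for real $f\in\CS(\R^{1+3})$. Its law is invariant under $f\mapsto f_g$ for every similarity $g$. For each $f$ there is a deterministic constant $C_f$ such that every realisation satisfies
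\[
\sup_g|\Phi(f_g)|\le C_f .
\]
\end{theorem}

Thus the reading of a given detector is bounded independently of its position, velocity and size.

\subsection{Discrepancy of white noise on balls}

For $N$ points in a $d$-dimensional torus, the optimal discrepancy with respect to balls is at least of order $N^{1/2-1/(2d)}$. Beck's random construction attains this up to a factor $\sqrt{\log N}$, see \cite{BeckChen}. As a function of the centre and the radius, this discrepancy behaves like a wave, and the logarithm is the height of its Gaussian crests. For the same reason, Gaussian white noise $W$ has $\sup_B|W(B)|/\vol(B)^{1/2}=\infty$, even over the balls in a fixed cube. We show that the symmetries and the covariance of white noise do not force this.

\begin{theorem}\label{thm:balls}
There is a linear isometry $W$ from real $L^2(\R^3)$ to real random variables of mean zero with the following properties. Its law is invariant under translations, rotations and $L^2$-normalised dilations, and it is mixing of all orders under translations. There is a constant $C$ such that, for suitable versions of the variables $W(\mathbf 1_B)$, every realisation satisfies
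\[
|W(\mathbf 1_B)|\le C\vol(B)^{1/2}\qquad\text{for all balls }B\subset\R^3 .
\]
\end{theorem}

The order is optimal, since $\E\,W(\mathbf 1_B)^2=\vol(B)$. The theorem concerns signed noise and gives no new bound for point sets. We also leave open the wave equation in dimension $2$ and in dimensions above $3$, and the Schr\"odinger equation in odd dimensions; see Remark \ref{rem:limits}.

\subsubsection*{Plan of the paper}

Section \ref{sec:notation} fixes conventions and states the results that we quote. In Section \ref{sec:general} we state the general theorem and derive Theorems \ref{thm:wave}, \ref{thm:schrodinger} and \ref{thm:vacuum} from it. Section \ref{sec:theta} attaches a distribution to a lattice in phase space, and Section \ref{sec:lattice} chooses the lattice. The general theorem is proved in Section \ref{sec:proof}, and Theorem \ref{thm:balls} in Section \ref{sec:balls}.

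\section{Notation, definitions and standard facts}\label{sec:notation}

We write $e(s)=e^{2\pi is}$, and $\T$ for the complex numbers of modulus one. The notation $A\lesssim B$ means that $|A|\le CB$ for a constant $C$. Tempered distributions are linear functionals on the Schwartz space $\CS$.

\subsection{Phase space}

Points of $\R^{2N}$ are written $z=(q,p)$, and the symplectic form is $[z,z']=p\cdot q'-p'\cdot q$. The unitary operators
\[
\rho(q,p)f(y)=e\big(p\cdot y-\tfrac12p\cdot q\big)f(y-q)
\]
on $L^2(\R^N)$ satisfy
\begin{equation}\label{eq:weyl}
\rho(z)\rho(z')=e\big(\tfrac12[z,z']\big)\rho(z+z')=e\big([z,z']\big)\rho(z')\rho(z).
\end{equation}
A unitary operator $U$ \emph{lies over} $g\in\Sp(2N,\R)$ if $U\rho(z)U^{-1}=\rho(gz)$ for all $z$.

We use the following facts, for which see \cite[Chapters 1 and 4]{Folland} and \cite{Weil}. Over each $g$ lies a unitary operator, unique up to a factor in $\T$. The metaplectic group $\Mp(2N,\R)$ is a group of such operators which doubly covers $\Sp(2N,\R)$. It contains, as a connected subgroup, the multiplications by $e(Q(y))$ with $Q$ a real quadratic form. The \emph{Jacobi group}
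\[
\CJ=\{c\,\rho(z)U:\ c\in\T,\ z\in\R^{2N},\ U\in\Mp(2N,\R)\}
\]
is a Lie group, a central extension of $\Sp(2N,\R)\ltimes\R^{2N}$ by $\T$, and it acts continuously on $\CS(\R^N)$. If $U$ lies over $g$, we call $g$ the \emph{linear part} and $z$ the \emph{translation part} of $c\rho(z)U$.

\subsection{Lattices and mixing}

\begin{defi}
A measure preserving action $T$ of $\R^k$ is \emph{mixing of all orders} if, for any bounded measurable $F_1,\dots,F_r$,
\[
\E\prod_{i}F_i\circ T_{y_i}\longrightarrow\prod_i\E F_i
\qquad\text{as }\min_{i\ne j}|y_i-y_j|\to\infty .
\]
For other groups, one requires the pairwise quotients of the $y_i$ to leave every compact set.
\end{defi}

We quote three results.

\begin{itemize}
\item \emph{Mahler's criterion} \cite{Mahler}. Let $\Lambda$ be a lattice in a real vector space, and let $g_k$ be linear maps of determinant $\pm1$. Suppose that the non-zero vectors of the lattices $g_k\Lambda$ are bounded away from $0$. Then, along a subsequence, $g_k\Lambda=h_k\Lambda$ for linear maps $h_k$ converging to an invertible map.
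\item \emph{Mautner's lemma} \cite{Mautner}. In a continuous unitary representation, suppose that a vector is fixed by $a$ and that $a^kba^{-k}\to1$ as $k\to\infty$. Then it is fixed by $b$.
\item \emph{Mixing.} An ergodic, probability preserving action of a connected non-compact simple Lie group with finite centre is mixing (Howe--Moore \cite{HM}), and hence mixing of all orders (Mozes \cite{Mozes}).
\end{itemize}

We also use that the quotient of a Lie group by a discrete cocompact subgroup carries an invariant probability measure.

\section{Bounded white noise and the statement of the general theorem}\label{sec:general}

Fix $n,m\ge1$ and let $V=\C^{n\times m}$, with real inner product $v\cdot w=\Re\tr(v^*w)$. For a Hermitian $n\times n$ matrix $X$, and for $A\in\GL_n(\C)$ with $\det A>0$, define unitary operators on $L^2(V)$ by
\[
M_X\varphi(v)=e\big(\tr(v^*Xv)\big)\varphi(v),\qquad L_A\varphi(v)=(\det A)^m\varphi(Av).
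\]
Let $\CA$ be the group generated by these operators and the multiplications by $e(y\cdot v)$, $y\in V$.

\begin{theorem}\label{thm:general}
There are a compact metric space $\Omega$, a Borel probability measure $\PP$ on $\Omega$, and distributions $Z_\omega\in\CS'(V)$ for $\omega\in\Omega$, with the following properties.
\begin{enumerate}
\item[\textup{(B)}] For each $\varphi\in\CS(V)$ the function $\omega\mapsto Z_\omega(\varphi)$ is continuous, and
\[
\|\varphi\|_*:=\max_{\omega\in\Omega}|Z_\omega(\varphi)|
\]
is a continuous seminorm on $\CS(V)$.
\item[\textup{(C)}] For all $\varphi,\psi\in\CS(V)$,
\[
\E\,Z(\varphi)=\E\,Z(\varphi)Z(\psi)=0,\qquad \E\,Z(\varphi)\overline{Z(\psi)}=\int_V\varphi\overline\psi .
\]
\item[\textup{(I)}] The group $\CA$ acts on $\Omega$ from the right by homeomorphisms preserving $\PP$, and $Z_{\omega k}(\varphi)=Z_\omega(k\varphi)$ for $k\in\CA$.
\item[\textup{(M)}] The action of the group $\{M_X\}$ is continuous and mixing of all orders.
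\end{enumerate}
\end{theorem}

Complex Gaussian white noise has the same covariance, invariance and mixing properties, so the content of the theorem lies in (B). Together with (I), it gives
\begin{equation}\label{eq:inv}
\|k\varphi\|_*=\|\varphi\|_*\qquad(k\in\CA).
\end{equation}
This is the source of all our uniform bounds.

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Take $n=2$ and $m=1$, and identify $\R^{1+3}$ with the Hermitian matrices through
\[
X(t,x)=\begin{pmatrix}t+x_3&x_1-ix_2\\x_1+ix_2&t-x_3\end{pmatrix}.
\]
Then $v^*X(t,x)v=t|v|^2+x\cdot\xi(v)$, where
\[
\xi(v)=\big(2\Re\overline{v_1}v_2,\ 2\Im\overline{v_1}v_2,\ |v_1|^2-|v_2|^2\big),\qquad|\xi(v)|=|v|^2 .
\]
The map $\xi$ intertwines $\SU(2)$ with the rotation group, and $\{|v|^2\le r\}$ has volume $\pi^2r^2/2$. Hence, with $\kappa=2/\sqrt\pi$, every non-negative measurable $h$ satisfies
\begin{equation}\label{eq:hopf}
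\kappa^2\int_{\C^2}h(\xi(v))\de v=\int_{\R^3}h(\xi)\,\frac{\de\xi}{|\xi|}.
\end{equation}

The function $\varphi=\kappa\,a\circ\xi$ is Schwartz, because $\xi$ is polynomial and $|\xi(v)|=|v|^2$. Put
\[
u_\omega(t,x)=\sqrt2\,\Re Z_\omega\big(M_{X(t,x)}\varphi\big).
\]
By (I) and (M), this field is stationary and mixing of all orders. By (C), it has mean zero and covariance $\Re\int(M_{X(t,x)}\varphi)\overline\varphi$. By \eqref{eq:hopf}, this equals the right-hand side of \eqref{eq:cov}.

The map $(t,x)\mapsto M_{X(t,x)}\varphi$ is smooth with values in $\CS(V)$. Differentiating in $t$ multiplies $\varphi$ by $2\pi i|v|^2$, and differentiating in $x_j$ multiplies it by $2\pi i\xi_j(v)$. Since $|v|^4=|\xi(v)|^2$, each $u_\omega$ solves the wave equation. Moreover $\partial^\alpha u$ has the same form as $u$, with $\varphi$ replaced by $P_\alpha\varphi$ for a polynomial $P_\alpha$. So \eqref{eq:inv} gives
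\[
|\partial^\alpha u_\omega(t,x)|\le\sqrt2\,\|P_\alpha\varphi\|_* .
\]

Finally, let $a$ be radial and $A\in\SU(2)$. Then $L_AM_X\varphi=M_{A^*XA}\varphi$. The maps $X\mapsto A^*XA$ are exactly the rotations of the variable $x$, so (I) gives rotation invariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schrodinger}]
Take $n=1$ and $m=d/2$, so that $V=\R^d$ and $M_s$ is multiplication by $e(s|v|^2)$. Put
\[
u_\omega(t,x)=Z_\omega\big(v\mapsto e(x\cdot v-2\pi t|v|^2)\,a(v)\big).
\]
Differentiating under $Z_\omega$ shows that $i\partial_tu+\Delta u=0$. Stationarity follows from (I), mixing in time from (M), and the mean and covariance from (C). The bounds follow from \eqref{eq:inv} as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vacuum}]
Take $n=2$ and $m=1$. For real $f\in\CS(\R^{1+3})$ put
\[
\varphi_f(v)=\kappa\,\widetilde f\big(|v|^2,\xi(v)\big),\qquad\Phi(f)=\sqrt2\,\Re Z(\varphi_f).
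\]
The map $f\mapsto\varphi_f$ is continuous between the Schwartz spaces and annihilates $(\partial_t^2-\Delta)f$. So $\Phi$ is a tempered solution of the wave equation. Its mean and variance are given by (C) and \eqref{eq:hopf}.

The group $\mathrm{SL}_2(\C)$ covers the proper orthochronous Lorentz group. Every similarity therefore has the form $g(X)=A^*XA+X_0$ with $\det A=\lambda$. Its Jacobian is $\lambda^4$, and a change of variables gives
\[
\varphi_{f_g}=M_{X_0}L_A\varphi_f .
\]
Invariance and mixing now follow from (I) and (M), and \eqref{eq:inv} gives $|\Phi(f_g)|\le\sqrt2\,\|\varphi_f\|_*$.
\end{proof}

\section{Interlude I: theta functionals}\label{sec:theta}

We call $\Lambda\subset\R^{2N}$ a \emph{symplectic lattice} if $\Lambda=g_0\Z^{2N}$ for some $g_0\in\Sp(2N,\R)$, and write $\Sp(\Lambda)$ for its stabiliser in $\Sp(2N,\R)$. The next lemma is a form of the transformation law for theta functions \cite{Weil}. We include the proof.

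\begin{lemma}\label{lem:theta}
For every symplectic lattice $\Lambda$ there is $\Theta\in\CS'(\R^N)$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] For $f,h\in\CS(\R^N)$, the function $z\mapsto\Theta(\rho(z)f)\overline{\Theta(\rho(z)h)}$ is $\Lambda$-periodic and has mean $\int f\overline h$.
\item[\textup{(b)}] The group $D_\Lambda=\{j\in\CJ:\Theta\circ j=\Theta\}$ is discrete. It contains a scalar multiple of $\rho(\lambda)$ for each $\lambda\in\Lambda$, and the linear parts of its elements make up $\Sp(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugating by an operator over $g_0$, we may assume that $\Lambda=\Z^{2N}$. Take $\Theta(f)=\sum_{k\in\Z^N}f(k)$, so that
\begin{equation}\label{eq:zak}
\Theta(\rho(q,p)f)=e\big(-\tfrac12p\cdot q\big)\sum_{k\in\Z^N}e(p\cdot k)f(k-q).
\end{equation}
The periodicity in (a) is immediate. The mean is found by applying Parseval's identity in $p$ and then integrating over $q\in[0,1]^N$.

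By \eqref{eq:zak}, $\Theta\circ\rho(z)$ is a multiple of $\Theta$ exactly when $z\in\Lambda$. For $\lambda=(q,p)\in\Lambda$ we have
\begin{equation}\label{eq:eigen}
\Theta\circ\rho(\lambda)=\varepsilon(\lambda)\Theta,\qquad\varepsilon(\lambda)=(-1)^{p\cdot q}.
\end{equation}
These equations determine $\Theta$ up to a scalar. Indeed, a distribution annihilated by all the functions $e(y_j)-1$ is a sum of point masses on $\Z^N$, and translation invariance makes the masses equal.

Let $j\in D_\Lambda$ have linear part $g$. For $\lambda\in\Lambda$, the operator $j\rho(\lambda)j^{-1}$ is a multiple of $\rho(g\lambda)$. So $\Theta\circ\rho(g\lambda)$ is a multiple of $\Theta$, and $g\lambda\in\Lambda$. Hence $g\in\Sp(\Lambda)$. The elements of $D_\Lambda$ with trivial linear part are exactly the operators $\varepsilon(\lambda)\rho(\lambda)$. It follows that $D_\Lambda$ is discrete.

Conversely, let $\gamma\in\Sp(\Lambda)$ and let $U$ lie over $\gamma$. We have
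\[
\varepsilon(\lambda+\lambda')=\varepsilon(\lambda)\varepsilon(\lambda')(-1)^{[\lambda,\lambda']},
\]
and $\gamma$ preserves the symplectic form. So $\lambda\mapsto\varepsilon(\gamma\lambda)/\varepsilon(\lambda)$ is a character of $\Lambda$, which we write as $e([\lambda,z])$. By \eqref{eq:weyl}, the distribution $\Theta\circ U\rho(z)$ satisfies \eqref{eq:eigen}, and therefore equals $c\,\Theta$ for some $c\in\C$. Consequently
\[
|c|\,|\Theta(\rho(w)f)|=|\Theta(\rho(\gamma z+\gamma w)Uf)|\qquad(w\in\R^{2N}).
\]
Taking mean squares in $w$ and using (a) gives $|c|=1$. Thus $c^{-1}U\rho(z)$ is an element of $D_\Lambda$ with linear part $\gamma$.
\end{proof}

\section{Interlude II: a lattice with compact orbit}\label{sec:lattice}

\subsection{Physical and internal phase space}

Stacking $q$ above $p$ identifies the phase space of $V$ with $W_1=\C^{2n\times m}$. Its symplectic form is
\[
[z,z']=\Im\tr(z^*Hz'),\qquad H=i\begin{pmatrix}0&-I_n\\I_n&0\end{pmatrix}.
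\]
The matrix $H$ is Hermitian, with eigenvalues $\pm1$ of multiplicity $n$. Its unitary group $\mathrm U(H)\cong\mathrm U(n,n)$ acts symplectically on $W_1$ by left multiplication. Direct calculation shows that $M_X$ and $L_A$ lie over
\begin{equation}\label{eq:matrices}
\begin{pmatrix}I_n&0\\2X&I_n\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}A^{-1}&0\\0&A^*\end{pmatrix}
\end{equation}
respectively. Both matrices belong to $\SU(H)$.

We add an internal space $W_2=\C^{2n\times m}$ with symplectic form $\Im\tr(z^*z')$. Writing its elements as $p+iq$ identifies it with the phase space of $\R^{2nm}$. Thus $W_1\oplus W_2$ is the phase space of
\[
\R^N=V\oplus\R^{2nm},\qquad N=4nm.
\]
The group $G_0=\mathrm U(H)\times\mathrm U(2n)$ is a closed subgroup of $\Sp(2N,\R)$. It preserves the quadratic forms
\[
Q_1(z_1,z_2)=\tr(z_1^*Hz_1),\qquad Q_2(z_1,z_2)=\tr(z_2^*z_2).
\]
Let $G_1=\SU(H)\times\{1\}$, which is a normal subgroup of $G_0$.

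\subsection{The lattice}

Let $R=\Z[i,\sqrt2]$, and let $\tau$ be the automorphism of $R$ which fixes $i$ and sends $\sqrt2$ to $-\sqrt2$. It commutes with complex conjugation. The matrix
\[
B=\begin{pmatrix}I_n&0\\0&-\sqrt2\,I_n\end{pmatrix}
\]
has signature $(n,n)$, while $B^\tau$ is positive definite. Choose $P_1,P_2\in\GL_{2n}(\C)$ with $P_1^*HP_1=B$ and $P_2^*P_2=B^\tau$, and set
\[
\Lambda_0=\big\{(P_1r,\,P_2r^\tau):\ r\in R^{2n\times m}\big\}.
\]
This is a lattice in $W_1\oplus W_2$, because $r\mapsto(r,r^\tau)$ embeds $R$ as a lattice in $\C^2$. Its projection to $W_2$ is dense, because $R$ is dense in $\C$.

The following lemma is a case of the compactness criterion of Borel--Harish-Chandra and Mostow--Tamagawa \cite{BHC,MosTam}. We give the usual direct argument.

\begin{lemma}\label{lem:compact}
The stabiliser $\Gamma_0$ of $\Lambda_0$ in $G_0$ is discrete and cocompact.
\end{lemma}

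\begin{proof}
Discreteness is clear. The group acts on each column separately, so we may assume that $m=1$. If $\lambda=(P_1r,P_2r^\tau)$, then
\begin{equation}\label{eq:values}
\big(Q_1(\lambda),Q_2(\lambda)\big)=(s,s^\tau),\qquad s=r^*Br\in\Z[\sqrt2].
\end{equation}
For $\lambda\ne0$ we have $s^\tau>0$, so $ss^\tau$ is a non-zero integer. Hence, for all $g\in G_0$,
\[
|g\lambda|^4\ge|Q_1(g\lambda)|\,Q_2(g\lambda)=|ss^\tau|\ge1 .
\]

Let $g_k$ be a sequence in $G_0$. By Mahler's criterion we may assume that $g_k\Lambda_0=h_k\Lambda_0$, where $h_k$ converges to an invertible real linear map. Put $\gamma_k=g_k^{-1}h_k$, an automorphism of $\Lambda_0$.

For $j=1,2$ we have $Q_j\circ h_k=Q_j\circ\gamma_k$. At each point of $\Lambda_0$, the pair of values of these two forms converges, and by \eqref{eq:values} it lies in a discrete subset of $\R^2$. It is therefore eventually constant. A quadratic form is determined by its values at finitely many lattice points, so $Q_j\circ h_k$ is eventually independent of $k$.

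Similarly, let $\mathbf i$ denote multiplication by $i$ on $W_1\oplus W_2$. The maps $h_k^{-1}\mathbf ih_k=\gamma_k^{-1}\mathbf i\gamma_k$ converge and preserve $\Lambda_0$, so they too are eventually constant.

Fix a large $l$. For $k\ge l$, the map $b_k=h_kh_l^{-1}$ is complex linear and preserves $Q_1$ and $Q_2$. It also preserves their radicals $W_2$ and $W_1$, so $b_k\in G_0$. The sequence $b_k$ converges, and $g_k\Lambda_0=b_kg_l\Lambda_0$. Thus $g_k\Gamma_0=b_kg_l\Gamma_0$ converges in $G_0/\Gamma_0$.
\end{proof}

\begin{lemma}\label{lem:lattice}
There are a symplectic lattice $\Lambda\subset W_1\oplus W_2$ and a closed group $G$, with $G_1\subset G\subset G_0$, such that:
\begin{enumerate}
\item[\textup{(a)}] the group $\Gamma=G\cap\Sp(\Lambda)$ is cocompact in $G$;
\item[\textup{(b)}] $\Gamma G_1$ is dense in $G$;
\item[\textup{(c)}] $\Lambda+W_1$ is dense in $W_1\oplus W_2$.
\end{enumerate}
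\end{lemma}

\begin{proof}
Consider the two points of $\Lambda_0$ given by $r$ and $r'$. Their symplectic pairing is $s+s^\tau$, where $s=\Im\tr(r^*Br')\in\Z[\sqrt2]$. This is an integer, so the rational span of $\Lambda_0$ has a symplectic basis over $\Q$. Let $\Lambda$ be the integer span of that basis. It is a symplectic lattice, and
\[
k\Lambda_0\subset\Lambda\subset k^{-1}\Lambda_0
\]
for some integer $k\ge1$. The first inclusion gives (c).

Only finitely many lattices lie between $k\Lambda_0$ and $k^{-1}\Lambda_0$. Hence $\Gamma_1=\Gamma_0\cap\Sp(\Lambda)$ has finite index in $\Gamma_0$, and by Lemma \ref{lem:compact} it is cocompact in $G_0$. Let $G$ be the closure of the group $\Gamma_1G_1$. Then $\Gamma_1\backslash G$ is a closed subset of the compact space $\Gamma_1\backslash G_0$. Since $\Gamma_1\subset\Gamma$, this proves (a) and (b).
\end{proof}

\begin{remark}\label{rem:limits}
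The compactness comes from the Hermitian form $B$, which has no isotropic vector over $R$. For the wave equation in two space dimensions, or the Schr\"odinger equation on the line, the Hermitian matrices $X$ are replaced by real symmetric ones and the unitary group by a full symplectic group. Every vector is isotropic for an alternating form, and the argument of Lemma \ref{lem:compact} is lost. We make no claim about those cases.
\end{remark}

\section{Proof of the general theorem}\label{sec:proof}

Take $\Lambda$, $G$ and $\Gamma$ from Lemma \ref{lem:lattice}, and $\Theta$ from Lemma \ref{lem:theta}. Let $\CG\subset\CJ$ be the closed subgroup of elements whose linear part lies in $G$, and put $D=D_\Lambda\cap\CG$.

\subsection{Boundedness and invariance}

The group $D$ is discrete, and we claim that it is cocompact in $\CG$. Choose a compact set $K\subset G$ with $G=\Gamma K$. By Lemma \ref{lem:theta}(b), any $j\in\CG$ can be multiplied on the left by an element of $D$ so that its linear part lies in $K$. A further left multiplication, by an element of $D$ proportional to some $\rho(\lambda)$, moves the translation part into a fixed closed fundamental cell of $\Lambda$. The elements satisfying both conditions form a compact set, which proves the claim.

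Let $\Omega=D\backslash\CG$, and let $\PP$ be its invariant probability measure. Fix $\varphi_0\in\CS(\R^{2nm})$ with $\|\varphi_0\|_2=1$. For $\omega=Dj$, define
\[
\Theta_\omega=\Theta\circ j,\qquad Z_\omega(\varphi)=\Theta_\omega(\varphi\otimes\varphi_0).
\]
This does not depend on the representative $j$, since $D$ fixes $\Theta$.

For each $\varphi$, the function $\omega\mapsto Z_\omega(\varphi)$ is continuous on the compact space $\Omega$, and hence bounded. By the Banach--Steinhaus theorem, $\|\cdot\|_*$ is a continuous seminorm. This is (B).

By \eqref{eq:matrices}, the map $k\mapsto k\otimes1$ embeds $\CA$ in $\CG$. Right translation then gives the action required in (I).

\subsection{The covariance}

Right translation by a scalar $c\in\T$ preserves $\PP$ and multiplies $Z$ by $c$. This gives the two vanishing expectations in (C).

For the third, let $f,h\in\CS(\R^N)$ and put $F(\omega)=\Theta_\omega(f)\overline{\Theta_\omega(h)}$. Fix $\omega=Dj$, and let $g$ be the linear part of $j$. The operators $j\rho(w)$ and $\rho(gw)j$ differ by a factor in $\T$, so
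\[
F(\omega\rho(w))=\Theta(\rho(gw)jf)\,\overline{\Theta(\rho(gw)jh)} .
\]
By Lemma \ref{lem:theta}(a), this is a periodic function of $w$ with mean $\int(jf)\overline{(jh)}=\int f\overline h$. Hence, for every $\omega$,
\[
\lim_{r\to\infty}\frac1{r^{2N}}\int_{[0,r]^{2N}}F(\omega\rho(w))\de w=\int f\overline h .
\]
For each $r$, the average on the left has expectation $\E F$. Bounded convergence gives $\E F=\int f\overline h$. Taking $f=\varphi\otimes\varphi_0$ and $h=\psi\otimes\varphi_0$ completes the proof of (C).

\subsection{Mixing}

Let $S$ be the identity component of the preimage of $G_1$ in $\Mp(2N,\R)$. It is a cover of $\SU(n,n)$ of degree at most two, so it is a connected non-compact simple Lie group with finite centre. The map $X\mapsto M_X\otimes1$ is a continuous homomorphism into $S$, and it is proper by \eqref{eq:matrices}. By the theorems of Howe--Moore and Mozes, (M) follows once we show that $S$ acts ergodically on $\Omega$.

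Let $F\in L^2(\Omega)$ be $S$-invariant. Choose $a\in S$ acting on $W_1$ by $(q,p)\mapsto(2q,p/2)$. For $(q,p)\in W_1$,
\[
a^k\rho(0,p)a^{-k}\to1,\qquad a^{-k}\rho(q,0)a^k\to1\qquad(k\to\infty).
\]
By Mautner's lemma, $F$ is invariant under $\rho(0,p)$ and $\rho(q,0)$. By \eqref{eq:weyl}, it is then invariant under $\T$ and $\rho(W_1)$. So $F$ is invariant under the group
\[
\CN=\T\,\rho(W_1)\,S,
\]
which is the preimage of $G_1\ltimes W_1$ in $\CG$. This group is normal in $\CG$, since $G_1$ is normal in $G$ and acts trivially on $W_2$.

Next we show that $D\CN$ is dense in $\CG$. Its closure is a group containing $\T\rho(\Lambda+W_1)$. By Lemma \ref{lem:lattice}(c), it contains $\T\rho(\R^{2N})$. It is therefore the preimage of a closed subgroup of $G$. That subgroup contains $\Gamma G_1$, so it equals $G$ by Lemma \ref{lem:lattice}(b).

A continuous $\CN$-invariant function on $\Omega$ lifts to a function on $\CG$ which is constant on $D\CN$, and so it is constant. Because $\CN$ is normal, the space of $\CN$-invariant vectors in $L^2(\Omega)$ is stable under $\CG$. Convolution with an approximate identity on $\CG$ shows that continuous functions are dense in that space. It therefore consists of the constants, and $F$ is constant. This proves (M), and with it Theorem \ref{thm:general}. \qed

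\section{Uniform upper bounds on balls}\label{sec:balls}

We now prove Theorem \ref{thm:balls}. Take $n=2$ and $m=1$, with the notation of Section \ref{sec:general}. By (C), $Z$ extends to an isometry $L^2(V)\to L^2(\Omega)$. The extension still satisfies (C), and satisfies (I) almost everywhere. For real $f\in L^2(\R^3)$, put
\[
\psi_f(v)=\kappa\,|v|\,\widetilde f(\xi(v)),\qquad W(f)=\sqrt2\,\Re Z(\psi_f).
\]
By \eqref{eq:hopf} and Plancherel's theorem, $\E\,W(f)^2=\|\psi_f\|_2^2=\|f\|_2^2$.

Translating $f$ by $x$ applies $M_{X(0,x)}$ to $\psi_f$. Rotating $f$ applies $L_A$ for some $A\in\SU(2)$. Replacing $f$ by $r^{-3/2}f(\cdot/r)$ applies $L_{\sqrt rI}$. The invariance and mixing statements thus follow from (I) and (M).

Let $\psi=\psi_f$ for the indicator function $f$ of the unit ball. Then
\[
\psi(v)=\kappa\,|v|\,b(|v|^2),\qquad b(s)=\frac{\sin2\pi s-2\pi s\cos2\pi s}{2\pi^2s^3},
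\]
and $b$ extends smoothly across $s=0$. Choose $\chi\in C_c^\infty((\tfrac12,2))$ with $\sum_{j\in\Z}\chi(2^{-j}s)=1$ for $s>0$. Put
\[
\psi_j(v)=\chi(2^{-j}|v|^2)\,\psi(v),\qquad \delta_j\varphi(v)=2^{-j}\varphi(2^{-j/2}v).
\]
Each $\psi_j$ is a Schwartz function, and each $\delta_j$ belongs to $\CA$.

\medskip
\noindent\textbf{Low frequencies, $j\le0$.} We have
\[
\psi_j=2^{3j/2}\,\delta_j\Big(\kappa\,|v|\,\chi(|v|^2)\,b(2^j|v|^2)\Big).
\]
As $j$ ranges over the non-positive integers, the functions in brackets form a bounded subset of $\CS(V)$. By (B) and \eqref{eq:inv},
\[
\|\psi_j\|_*\lesssim2^{3j/2}.
\]

\noindent\textbf{High frequencies, $j>0$.} Write the sine and cosine in $b$ as exponentials. Then $\psi_j$ is a linear combination, with coefficients independent of $j$, of the four functions
\[
e(\pm|v|^2)\,|v|^{1-2k}\chi(2^{-j}|v|^2)
=2^{(3/2-k)j}\,M_{\pm I}\,\delta_j\Big(|v|^{1-2k}\chi(|v|^2)\Big),\qquad k=2,3.
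\]
By \eqref{eq:inv}, the oscillating factors do not change the seminorm. Hence
\[
\|\psi_j\|_*\lesssim2^{-j/2}.
\]

\noindent\textbf{Summing the two ranges.} The series $\sqrt2\,\Re\sum_jZ_\omega(\psi_j)$ converges uniformly on $\Omega$ to a continuous function $F$. Since $\sum_j\psi_j=\psi$ in $L^2(V)$, this function is a version of $W(\mathbf 1_{B(0,1)})$. By (I), a version of $W(\mathbf 1_{B(x,r)})$ is given by
\[
\omega\longmapsto r^{3/2}\,F\big(\omega\,M_{X(0,x)}L_{\sqrt rI}\big).
\]
Its absolute value is at most $r^{3/2}\max|F|$ for all $\omega$, $x$ and $r$. This proves Theorem \ref{thm:balls}. \qed

\begin{thebibliography}{99}\small

\bibitem{BeckChen} J. Beck and W. W. L. Chen, \emph{Irregularities of Distribution}, Cambridge University Press, 1987.

\bibitem{Berry} M. V. Berry, Regular and irregular semiclassical wavefunctions, \emph{J. Phys. A} 10 (1977), 2083--2091.

\bibitem{BHC} A. Borel and Harish-Chandra, Arithmetic subgroups of algebraic groups, \emph{Ann. of Math.} 75 (1962), 485--535.

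\bibitem{BW} A. Borel and N. Wallach, \emph{Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups}, 2nd ed., American Mathematical Society, 2000.

\bibitem{CM} F. Cellarosi and J. Marklof, Quadratic Weyl sums, automorphic functions and invariance principles, \emph{Proc. London Math. Soc.} 113 (2016), 775--828.

\bibitem{DKRS} T. V. Dudnikova, A. I. Komech, N. E. Ratanov and Yu. M. Suhov, On convergence to equilibrium distribution, II. The wave equation in odd dimensions, with mixing, \emph{J. Stat. Phys.} 108 (2002), 1219--1253; arXiv:math-ph/0508039.

\bibitem{FS} C. Foia\c s and \c S. Str\u atil\u a, Ensembles de Kronecker dans la th\'eorie ergodique, \emph{C. R. Acad. Sci. Paris S\'er. A} 267 (1968), 166--168.

\bibitem{Folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{HM} R. Howe and C. C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979), 72--96.

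\bibitem{Kallenberg} O. Kallenberg, A counterexample to R. Davidson's conjecture on line processes, \emph{Math. Proc. Cambridge Philos. Soc.} 82 (1977), 301--307.

\bibitem{Kazhdan} D. Kazhdan, Some applications of the Weil representation, \emph{J. Analyse Math.} 32 (1977), 235--248.

\bibitem{LH} M. S. Longuet-Higgins, The statistical analysis of a random, moving surface, \emph{Philos. Trans. Roy. Soc. London Ser. A} 249 (1957), 321--387.

\bibitem{MT} G. Mack and I. Todorov, Irreducibility of the ladder representations of $\mathrm U(2,2)$ when restricted to the Poincar\'e subgroup, \emph{J. Math. Phys.} 10 (1969), 2078--2085.

\bibitem{Mahler} K. Mahler, On lattice points in $n$-dimensional star bodies, I. Existence theorems, \emph{Proc. Roy. Soc. London Ser. A} 187 (1946), 151--187.

\bibitem{Marklof} J. Marklof, Limit theorems for theta sums, \emph{Duke Math. J.} 97 (1999), 127--153.

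\bibitem{Mautner} F. I. Mautner, Geodesic flows on symmetric Riemann spaces, \emph{Ann. of Math.} 65 (1957), 416--431.

\bibitem{MosTam} G. D. Mostow and T. Tamagawa, On the compactness of arithmetically defined homogeneous spaces, \emph{Ann. of Math.} 76 (1962), 446--463.

\bibitem{Mozes} S. Mozes, Mixing of all orders of Lie groups actions, \emph{Invent. Math.} 107 (1992), 235--241; erratum, 119 (1995), 399.

\bibitem{Weil} A. Weil, Sur certains groupes d'op\'erateurs unitaires, \emph{Acta Math.} 111 (1964), 143--211.

\end{thebibliography}

\end{document}
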